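\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,braket,hyperref}

\begin{document}

\title{Programmable photon statistics at unit transmission using a single emitter in a waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fano interference allows a two-level emitter in a waveguide to switch a laser beam between bunched and antibunched statistics, but a wide tuning range comes at the cost of transmission. We show theoretically that one narrow resonator removes this trade-off: the emitter detuning then tunes $g^{(2)}(0)$ from exactly zero to an arbitrarily large design value, with no photon lost. We then prove that the same device, followed by a finite chain of lossless ring resonators, is a universal number-state filter for weak coherent light. Up to any chosen order, it reproduces any continuous, stationary family of photon correlation functions which factorise at long delay. The error is uniformly as small as desired at all delays, and the zero-delay values are exact. A single emitter can therefore approximate the weak-drive statistics of any finite passive network, however many emitters that network contains.
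\end{abstract}

\maketitle

Control over the correlations between photons is a basic resource in quantum optics. Antibunched light supplies the input to photonic quantum processors, while strongly bunched light is suited to driving multi-photon processes. A quantum dot (QD) coupled to a waveguide can produce either from a laser, because it scatters one photon differently from two \cite{Chang,Shen}. Such a device acts as a number-state filter, and it is natural to ask which statistics it can produce and how much light must be sacrificed to obtain them.

Most filters rely on interference between the laser and the light scattered by the emitter \cite{Rice}. Adjusting the coherent admixture cancels a correlation function of one chosen order \cite{Zubizarreta}, and recent work has implemented this control with an additional drive \cite{Tong} or by homodyning \cite{Zeng}. The relative phase of the interfering amplitudes has been tuned using an atomic ensemble \cite{Cordier}, and spectral filters reshape the correlations of resonance fluorescence \cite{Lopez,Phillips}. A QD in a microcavity has been tuned from antibunching to $g^{(2)}(0)=587$, the latter with an extinction of about 99\% \cite{Tomm}. These methods set one or a few features of the statistics, and often discard most of the light. Intensity modulation can shape $g^{(2)}(\tau)$ more freely, but only within the classical inequalities \cite{Straka}.

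A particularly simple filter uses the Fano effect \cite{XuFan}. Foster \textit{et al.}\ \cite{Foster} placed a QD in a partially reflecting waveguide, and switched the output between bunching and antibunching by changing the detuning. In their model the background transmission amplitude $t_0$ is constant across the QD line. This limits the performance. The output field, in units of the input, is $E=t_0+\mathrm{const}\times\sigma$, where $\sigma$ is the emitter lowering operator. Since $\sigma^2=0$, we have $E^2=t_0(2E-t_0)$. Writing $T=\langle E^\dagger E\rangle$ for the transmission and $T_0=|t_0|^2\le1$, the triangle inequality gives
\begin{equation}
\big|2\sqrt{TT_0}-T_0\big|\le T\sqrt{g^{(2)}(0)}\le 2\sqrt{TT_0}+T_0 .
\label{eq:flat}
\end{equation}
Hence $g^{(2)}(0)\le9$ at $T=1$. Perfect antibunching requires either $T\le1/4$ or $T_0=0$, and in the second case $g^{(2)}(0)$ vanishes at every emitter detuning, so that nothing can be tuned.

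In this Letter, we show that both restrictions disappear when the background contains narrow resonances. We first give a device with one resonator, in which the emitter detuning tunes $g^{(2)}(0)$ from zero to any prescribed maximum at $T=1$. We then determine the full range of weak-drive statistics that one emitter can approach at $T=1$. It consists of every family of correlation functions that satisfies the elementary requirements of positivity, continuity, symmetry, stationarity and factorisation at long delay. Complete derivations are given in the Supplemental Material.

The first part of the device, which we call the Fano stage, consists of an emitter and a resonator mode $a$ that radiate into the same channel at rates $\gamma$ and $\kappa$. An example is a QD and a side-coupled cavity in a mirror-terminated waveguide, with a circulator to separate the output from the input. The resonator is tuned to the laser, and the emitter is detuned by $\Delta$. In the rotating frame,
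\begin{align}
H&=\Delta\,\sigma^\dagger\sigma+J(a^\dagger\sigma+\sigma^\dagger a),\label{eq:H}\\
c_{out}&=c_{in}+L,\qquad L=\sqrt\gamma\,\sigma+\sqrt\kappa\,a,\label{eq:L}
\end{align}
with $J>0$. The input is a coherent state of photon flux $|\alpha|^2$. There is only one output channel, so in the absence of dissipation $T=1$ at every detuning and every power. Throughout, $g^{(n)}$ denotes the weak-drive limit $\alpha\to0$ of the $n$th-order correlation function of the output.

This system supports a Friedrich--Wintgen bound state in the continuum \cite{FW}. Lu \textit{et al.}\ \cite{Lu} showed that this state enhances the correlations of the intracavity field when the atom or the cavity is driven directly. Here the drive enters through the shared channel, and we study the complete outgoing field.

Choosing $J=\kappa/\sqrt8$ and $\kappa<8\gamma/5$, we find that
\begin{equation}
g^{(2)}(0)=\frac{(d_0^2-d^2)^2}{(1+d^2)(9+d^2)},\qquad T=1,
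\label{eq:main}
\end{equation}
for $d\ge0$, where
\begin{equation}
d=\frac{4}{\kappa}\Big(\Delta-\sqrt{\kappa\gamma/2}\Big),\qquad d_0^2=\frac{8\gamma}{\kappa}-5 .
\end{equation}
As $d$ increases from 0 to $d_0$, for instance through the Stark shift of a QD, $g^{(2)}(0)$ falls monotonically from $d_0^4/9$ to exactly zero. The maximum grows without bound as $\kappa/\gamma$ is reduced, and is already 81 for $\kappa=\gamma/4$. By Eq.~\eqref{eq:flat}, no emitter in a flat background can do this, so one resonator is the minimum.

The exact zero survives when the emitter also decays into unguided modes at a rate $\gamma'$, provided that $J^2=\kappa(\kappa+2\gamma')/8$. As an example we take $\kappa=\gamma/4$ and $\beta=\gamma/(\gamma+\gamma')=0.99$, the $\beta$-factor fitted in Ref.~\cite{Foster}. Eq.~\eqref{eq:lossy} of the Supplemental Material then gives a tuning range from $g^{(2)}(0)=0$ at $T\approx0.99$ to $g^{(2)}(0)\approx116$ at $T\approx0.74$. At the latter transmission, Eq.~\eqref{eq:flat} permits less than 14.

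We next consider all delays and all orders up to an arbitrary $M\ge2$. We call functions $G_n(\tau_1,\dots,\tau_n)$, $2\le n\le M$, an \emph{admissible target} if they are non-negative, continuous, symmetric, unchanged by a common shift of the times, and factorise at long delay. The last condition means that if the times split into an earlier group of $m$ and a later group of $n-m$, then $G_n-G_mG_{n-m}\to0$ uniformly as the gap between the groups grows, with $G_1=1$. For $M=2$, any continuous, even, non-negative function of the delay which tends to unity is admissible. We now send the output of a lossless Fano stage along a waveguide side-coupled to a chain of lossless ring resonators. Our main result is as follows.

\emph{For every admissible target and every $\eta>0$, there is a Fano stage and a finite chain of rings such that $T=1$ and}
\begin{equation}
\sup_{\tau_1,\dots,\tau_n}\big|g^{(n)}-G_n\big|<\eta,\qquad 2\le n\le M .
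\label{eq:universal}
\end{equation}
\emph{In addition, $g^{(n)}=G_n$ holds exactly at zero delay, and at any further finite set of delays chosen in advance. For any set of targets which is compact in the uniform norm, the Fano stage and the number of rings can be fixed, so that only the ring frequencies and linewidths are tuned.}

The conditions on the target are also necessary. Any finite, damped, excitation-conserving network with non-zero transmission yields admissible weak-drive correlation functions, and admissibility is preserved by uniform limits. Additional emitters therefore cannot enlarge the set of statistics which can be approached. In particular, for any bound $B$, a single tunable device sets $g^{(2)}(0),\dots,g^{(M)}(0)$ independently and exactly anywhere in $[0,B]^{M-1}$. It may suppress every one of them, enhance a single order while cancelling the others, or imitate the thermal values $n!$.

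The mechanism can be understood by separating each $n$-photon amplitude into products and bound (connected) parts, as was done for two photons in Refs.~\cite{XuFan,Foster}. Let $j=2J/\sqrt{\kappa\gamma}$. At $\Delta=\gamma j$, the coherent field radiated by the emitter is $v=2i/j$ times the input, and is cancelled exactly by that of the resonator. The resonator thus recycles the coherent light, and $|v|$ can be made arbitrarily large while $T$ remains unity. When $\kappa\ll j^2\gamma$ and $j$ is small, the resonator is too slow to follow the fluctuations of the emitter. The $n$-photon bound state then escapes, amplified by $v^n$ relative to that of resonance fluorescence.

The rings shape these large bound states. Suppose first that any linear filter is allowed, and that its impulse response consists of well-separated copies of a pulse $h$ with weights $x_i$. The copies probe the emitter at independent times, so the $n$-photon bound state is multiplied by $\sum_ix_i^n$. These power sums can be chosen independently, which isolates each photon number, while the choice of pulses sets the time dependence. Such a filter would normally absorb light. However, the gain $v$ allows it to be very weak, and a weak filter can be completed to a lossless one by adding a strongly dispersive path. This path spreads the unwanted part of the bound states over long delays, where its amplitude is negligible. The coherent light passes with only a phase shift.

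These results have definite limits. They concern weak driving, and a larger gain reduces the usable flux: at $d=0$ the device of Eq.~\eqref{eq:main} stores $8|\alpha|^2(\gamma+\kappa)/\kappa^2$ excitations, to leading order in $\alpha$. The general result establishes existence, and gives no bound on the number of rings or on the flux. It assumes lossless components. Pure dephasing and spectral wandering are not included in either construction. The wandering reported in Ref.~\cite{Foster} is comparable to $\gamma$, so a test of Eq.~\eqref{eq:main} would need a more stable QD or a superconducting qubit.

In conclusion, we have shown that the trade-off between transmission and tuning range in a Fano filter arises from the flat background, and is not a limit of the two-level emitter. One resonator gives tuning from perfect antibunching to arbitrarily strong bunching without loss. With a finite chain of rings, the same emitter approximates all admissible weak-drive statistics up to any given order, with exact values at zero delay. Finding the smallest chain, and the largest flux, for a given target remains an open problem.

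\clearpage
\onecolumngrid
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}

\section*{Supplemental Material for\\ ``Programmable photon statistics at unit transmission using a single emitter in a waveguide''}

\section{Model of the Fano stage}

\subsection{Weak-drive amplitudes}
\label{sec:weak}

We define
\begin{equation}
\mathcal G=-iH-\tfrac12L^\dagger L-\tfrac12\gamma'\sigma^\dagger\sigma-L^\dagger,\qquad E=1+L,
\end{equation}
and use the standard weak-drive form of the correlation functions \cite{CBR,Shi,LuLu}. It applies to a finite, excitation-conserving network which is \emph{damped}, meaning that every excited state decays under the undriven generator $\mathcal G+L^\dagger$. There is then a unique formal series $\ket\Psi=\ket0+\sum_{k\ge1}\ket{\Psi_k}$ with $\mathcal G\ket\Psi=0$, where $\ket{\Psi_k}$ has $k$ excitations. For $\tau_1\le\dots\le\tau_n$, the wave function of $n$ outgoing photons is
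\begin{equation}
A_n=\bra0E\,e^{\mathcal G(\tau_n-\tau_{n-1})}E\cdots e^{\mathcal G(\tau_2-\tau_1)}E\ket\Psi ,
\label{eq:An}
\end{equation}
and it is extended symmetrically to other orderings. Only states with at most $n$ excitations enter. Quantum jumps and de-excitation by the drive contribute at higher order in $\alpha$. As $\alpha\to0$,
\begin{equation}
T=|A_1|^2,\qquad g^{(n)}=|\psi_n|^2,\qquad\psi_n=A_n/A_1^n .
\end{equation}
The functions $\psi_n$ are continuous and stationary. They factorise at long delay, because $e^{\mathcal G\tau}\to\ket\Psi\!\bra0$ on the states with at most $n$ excitations. This shows that admissibility is necessary, for any number of emitters.

For $\gamma'=0$, the stored excitation number changes at the rate $|\alpha|^2-\langle c_{out}^\dagger c_{out}\rangle$. It remains bounded, since the resonator is damped and the emitter saturates. Hence $T=1$ in the stationary state at any power, and lossless rings preserve this.

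\subsection{Equations of motion}

From here on, time is measured in units of $2/\gamma$. We introduce
\begin{equation}
\epsilon=\frac\kappa\gamma,\qquad j=\frac{2J}{\sqrt{\kappa\gamma}},\qquad r=1+ij,\qquad q=1+\frac{\gamma'+2i\Delta}{\gamma},\qquad w=\frac{q-r^2}{j^2}=1+\ell+id,
\end{equation}
so that $\ell=\gamma'/(\gamma j^2)$ and $d=(2\Delta/\gamma-2j)/j^2$.

We first check that the stage is damped. A state which does not decay must be an eigenvector of $H$ annihilated by $L$. The operator $L$ is injective on each sector with two or more excitations. In the one-excitation sector its kernel is spanned by $(\sqrt\gamma\,a^\dagger-\sqrt\kappa\,\sigma^\dagger)\ket0$, which is an eigenvector of $H$ only for $d=-(1+\epsilon)/j$. This is the Friedrich--Wintgen point, and it is excluded by our choice $d\ge0$.

Let $\hat u=\sqrt\kappa\,a$ and $\hat v=\sqrt\gamma\,\sigma$. For any polynomial $f$, the commutation relations and $\hat v^2=0$ give
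\begin{align}
\bra0f(\hat u)\,\mathcal G&=-\epsilon\bra0f'(\hat u)(\hat u+r\hat v+2),\label{eq:rule1}\\
\bra0f(\hat u)\hat v\,\mathcal G&=-\epsilon\bra0f'(\hat u)(\hat u+r\hat v+2)\hat v-\bra0f(\hat u)(q\hat v+r\hat u+2).\label{eq:rule2}
\end{align}
The stationary one-photon amplitudes $u=\bra0\hat u\ket\Psi$ and $v=\bra0\hat v\ket\Psi$ therefore obey $u+rv+2=0$ and $qv+ru+2=0$. The solution is
\begin{equation}
v=\frac{2i}{jw},\qquad t\equiv A_1=1+u+v=\frac{2-w}{w}.
\label{eq:t}
\end{equation}
We now put $\hat x=\hat u-u$ and $\hat y=\hat v-v$, so that
\begin{equation}
E=t+\hat x+\hat y,\qquad \hat y^2=-2v\hat y-v^2 .
\label{eq:E}
\end{equation}
A vector $\ket\Phi$ is described by the coordinates $X_k=\bra0\hat x^k\ket\Phi$ for $k\ge0$ and $Y_k=\bra0\hat x^{k-1}\hat y\ket\Phi$ for $k\ge1$. Under $e^{\mathcal G\tau}$, $X_0$ is constant, and Eqs.~\eqref{eq:rule1} and \eqref{eq:rule2} become
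\begin{equation}
\frac{d}{d\tau}\begin{pmatrix}X_k\\Y_k\end{pmatrix}=-W_k\begin{pmatrix}X_k\\Y_k\end{pmatrix}+\epsilon(k-1)r\,(2vY_{k-1}+v^2X_{k-2})\,\mathbf e,\qquad
W_k=\begin{pmatrix}k\epsilon&k\epsilon r\\ r&q+(k-1)\epsilon\end{pmatrix},
\label{eq:motion}
\end{equation}
where $\mathbf e=(0,1)^T$ and the source term is absent for $k=1$.

\subsection{Calculation of the transmission and $g^{(2)}(0)$}

The stationary solution of Eq.~\eqref{eq:motion} has $X_0=1$, $X_1=Y_1=0$, $X_2=-rY_2$ and $Y_2=\epsilon rv^2/(j^2w+\epsilon)$. Using $r(2-r)=1+j^2$, we obtain
\begin{equation}
A_2(0,0)=t^2+X_2+2Y_2-v^2=t^2-v^2\,\frac{j^2(w-\epsilon)}{j^2w+\epsilon}.
\end{equation}
Substitution of Eq.~\eqref{eq:t} gives
\begin{equation}
\psi_2(0,0)=\frac{w\,[\,j^2(2-w)^2+\epsilon(w-4)+4\,]}{(2-w)^2\,(j^2w+\epsilon)} .
\end{equation}
We now choose $J^2=\kappa(\kappa+2\gamma')/8$. Then $j^2=(\kappa+2\gamma')/2\gamma$, $\ell=2\gamma'/(\kappa+2\gamma')$ and $\epsilon=2(1-\ell)j^2$. The imaginary part of the square bracket cancels for every $d$, and the bracket equals $j^2(d_0^2-d^2)$ with
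\begin{equation}
d_0^2=\frac{8\gamma}{\kappa+2\gamma'}-(1-\ell)(5-\ell).
\end{equation}
Since $j^2w+\epsilon=j^2(3-\ell+id)$, we find
\begin{equation}
T=\frac{(1-\ell)^2+d^2}{(1+\ell)^2+d^2},\qquad
g^{(2)}(0)=\frac{(d_0^2-d^2)^2\,[(1+\ell)^2+d^2]}{[(1-\ell)^2+d^2]^2\,[(3-\ell)^2+d^2]} .
\label{eq:lossy}
\end{equation}
An exact zero exists whenever $d_0^2\ge0$. For $\gamma'=0$ we recover Eq.~\eqref{eq:main}. The lossy example in the main text has $\ell=8/107$ and $d_0^2\approx25.05$. The stored excitation number quoted there is $|\alpha|^2(|u|^2/\kappa+|v|^2/\gamma)$, with $|u|^2=|v|^2=8\gamma/\kappa$.

\section{Multi-photon bound states}

\subsection{Connected amplitudes}
\label{sec:conn}

The connected amplitudes $\chi_n$ are defined by $\chi_1=1$ and
\begin{equation}
\psi_n(\tau_1,\dots,\tau_n)=\sum_\pi\prod_{S\in\pi}\chi_{|S|}(\tau_S),
\label{eq:partition}
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. This is the usual relation between moments and cumulants. It is triangular, so each $\chi_n$ is a polynomial in the amplitudes $\psi_S$ of the subsets $S$. This polynomial vanishes if, for some proper non-empty subset $I$, we have $\psi_S=\psi_{S\cap I}\psi_{S\setminus I}$ for all $S$.

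Let $\mathcal D_n$ be $\mathbb R^n$ modulo common shifts, and let $\mathcal C_n$ be the space of continuous, symmetric, complex functions on $\mathcal D_n$ which vanish at infinity. We write $\mathcal C=\mathcal C_2\oplus\dots\oplus\mathcal C_M$, with the uniform norm $\|\cdot\|$.

An admissible target is bounded, by induction on $n$. The amplitudes $\psi_n=\sqrt{G_n}$ then also factorise at long delay. A configuration tends to infinity in $\mathcal D_n$ only if one of its gaps does, so their connected amplitudes form an element $\chi\in\mathcal C$. The map from targets to $\chi$ is continuous, and the map from $\chi$ to $(|\psi_n|^2)$ is uniformly continuous on bounded sets. It is therefore enough to approximate arbitrary elements of $\mathcal C$.

\subsection{Bound states of the bare emitter}
\label{sec:bare}

For $\mathrm{Re}\,q=1$, consider the resonance fluorescence amplitudes
\begin{equation}
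\phi_n=\prod_{i=1}^{n-1}(1-z_i),\qquad z_i=e^{-q(\tau_{i+1}-\tau_i)},\qquad\tau_1\le\dots\le\tau_n,
\label{eq:phi}
\end{equation}
and let $\xi_n$ be their connected amplitudes. The Fourier transform $\tilde\xi_n(\nu)=\int_{\mathcal D_n}\xi_n\,e^{i\nu\cdot\tau}d\tau$ is defined on the hyperplane $\sum_i\nu_i=0$. We need three properties for $n\ge2$.

(i) \emph{$\xi_n$ is continuous and decays exponentially on $\mathcal D_n$.} For each ordering of the times it is a polynomial in the $z_i$. Setting any $z_i=0$ factorises all the $\phi_S$, so this polynomial is divisible by $z_1\cdots z_{n-1}$.

(ii) \emph{$\tilde\xi_n$ is non-zero on a dense set.} It is real-analytic by (i). At equal times $1+\sum_{n\ge1}\phi_nx^n/n!=1+x$, so $\xi_n(0)=(-1)^{n-1}(n-1)!$ and $\tilde\xi_n$ does not vanish identically.

(iii) \emph{$\tilde\xi_n$ is integrable.} Since $\xi_n$ is continuous, its first derivatives contain no delta functions. For each ordering, they and $\xi_n$ itself are finite sums of monomials $\prod_iz_i^{m_i}$ with all $m_i\ge1$. The transform of such a monomial over that ordering is $\prod_i(m_iq+i\mu_i)^{-1}$, where $\mu_1,\dots,\mu_{n-1}$ are the partial sums of the correspondingly ordered frequencies. Hence
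\begin{equation}
(1+|\nu|)\,|\tilde\xi_n(\nu)|\le C\sum_{\text{orderings}}\prod_{i=1}^{n-1}(1+|\mu_i|)^{-1}.
\end{equation}
For each ordering the $\mu_i$ are linear coordinates on the hyperplane, and $1+|\nu|\ge c\prod_i(1+|\mu_i|)^{1/(n-1)}$. This proves integrability.

\subsection{Limit of a narrow resonator}
\label{sec:narrow}

We fix $j>0$ and set $\gamma'=0$ and $d=0$, so that $t=1$, $v=2i/j$ and $q=1+2ij$. We show that, as $\epsilon\to0$, the connected amplitudes of the Fano stage obey
\begin{equation}
\chi_n=v^n\xi_n+O(\epsilon),\qquad 2\le n\le M,
\label{eq:gain}
\end{equation}
uniformly over all times. The constants below depend only on $j$ and $M$.

At $\epsilon=0$, the matrix $W_k$ has the distinct eigenvalues $q$ and $0$, and $\mathbf e$ is the eigenvector belonging to $q$. Since $\det W_k=k\epsilon[j^2+(k-1)\epsilon]$, the eigenvalues at small $\epsilon$ are $q+O(\epsilon)$ and $k\epsilon j^2/q+O(\epsilon^2)$. The real part of the second is at least $c\epsilon$ for some $c>0$. The spectral projections change by $O(\epsilon)$, so the slow component of $\mathbf e$ is $O(\epsilon)$. It follows that, for all $\tau\ge0$,
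\begin{equation}
\|e^{-W_k\tau}\|\le C,\qquad\|e^{-W_k\tau}\mathbf e-e^{-q\tau}\mathbf e\|\le C\epsilon\,e^{-c\epsilon\tau},\qquad\int_0^\infty\|e^{-W_ks}\mathbf e\|\,ds\le C .
\label{eq:bounds}
\end{equation}
The source in Eq.~\eqref{eq:motion} points along $\mathbf e$ and carries a factor $\epsilon$. By the last bound, it changes the solution by only $O(\epsilon)$, even at arbitrarily long times.

Call a vector \emph{reduced} if only $X_0$ and $Y_1$ are non-zero. By Eq.~\eqref{eq:bounds} and induction on $k$, a vector within $O(\epsilon)$ of the reduced vector $(X_0,Y_1)$ evolves into one within $O(\epsilon)$ of $(X_0,e^{-q\tau}Y_1)$, uniformly in $\tau$. Taking $\tau\to\infty$ shows that $\ket\Psi$ is within $O(\epsilon)$ of $(1,0)$. By Eq.~\eqref{eq:E}, the action of $E$ on the coordinates is independent of $\epsilon$, and it maps reduced vectors to reduced vectors:
\begin{equation}
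E:\ (X_0,Y_1)\mapsto\big(X_0+Y_1,\ (1-2v)Y_1-v^2X_0\big).
\end{equation}
Eq.~\eqref{eq:An} can therefore be evaluated on reduced vectors, with a uniform error $O(\epsilon)$.

In the variables $U=X_0$ and $V=X_0+Y_1/v$, we have $E=1+v(\hat f-1)$, where $\hat f(U,V)=(V,0)$. Between detections $U$ is constant and $V-U$ decays as $e^{-q\tau}$, and the initial vector is $(U,V)=(1,1)$. A string of operators $\hat f$ thus gives exactly Eq.~\eqref{eq:phi}. Adding a constant to $\hat f$ does not change connected amplitudes of order $n\ge2$, while multiplying it by $v$ multiplies them by $v^n$. This proves Eq.~\eqref{eq:gain}.

\section{Design procedure}

A linear filter with impulse response $h(s)$, $s\ge0$, has transfer function $F(\nu)=\int h(s)e^{i\nu s}ds$. It convolves $A_n$ with $h$ in each time argument, and by Eq.~\eqref{eq:partition} it acts in the same way on the connected parts. We define
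\begin{equation}
K_n[h](\tau)=\int\xi_n(\tau_1-s_1,\dots,\tau_n-s_n)\prod_{i=1}^nh(s_i)\,ds_i,\qquad\|K_n[h]\|\le\|\xi_n\|\,\|h\|_1^n,
\label{eq:K}
\end{equation}
and write $K=(K_2,\dots,K_M)$. Here $\|h\|_1$ includes the weight of any delta function. We also write $K_n[F]$ for $K_n[h]$. In the limit \eqref{eq:gain}, the normalised connected amplitudes after the filter are $[v/F(0)]^nK_n[F]$.

\subsection{Synthesis by a general linear filter}
\label{sec:synth}

Fix $q$, and let $\mathcal K\subset\mathcal C$ be compact and $\eta>0$. We show that there is an integer $N$ and a continuous map $\chi\mapsto h_\chi$, from $\mathcal K$ to the span of $e^{-s},\dots,e^{-Ns}$, such that
\begin{equation}
\|K[h_\chi]-\chi\|<\eta .
\label{eq:synth}
\end{equation}

\emph{Time dependence.} The functions $K_n[h]$, with $h$ continuous and compactly supported in $(0,\infty)$, span a dense subspace of $\mathcal C_n$. Otherwise, by the Hahn--Banach and Riesz theorems, a non-zero, symmetric, finite measure $\mu$ on $\mathcal D_n$ annihilates them all. The function $m(s)=\int\xi_n(\tau-s)\,\mu(d\tau)$ is continuous, symmetric and invariant under common shifts, and its integral against every $h^{\otimes n}$ vanishes. By polarisation, so does its integral against every product $h_1\otimes\dots\otimes h_n$, and hence $m=0$. Taking Fourier transforms and using property (ii) gives $\mu=0$, a contradiction.

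\emph{Photon number.} For each $n$, Newton's identities provide $M$ complex numbers $x_i$ with
\begin{equation}
\sum_ix_i^m=\delta_{mn},\qquad1\le m\le M .
\label{eq:newton}
\end{equation}
Repeating each number $I$ times, multiplied by $I^{-1/n}$, preserves these equations. The $x_i$ can thus be made as small as desired.

\emph{Superposition.} Choose a continuous partition of unity $\rho_a(\chi)$ on $\mathcal K$, subordinate to finitely many balls of radius $\eta/4$ with centres $\chi^{(a)}$. Approximate each $\chi^{(a)}_n$ to within $\eta/4$ by a finite sum $\sum_lK_n[h_{anl}]$. No coefficients are needed, because $K_n$ is homogeneous of degree $n$. Let $f_1,f_2,\dots$ be the finite list of all functions $\rho_a(\chi)^{1/n}x_ih_{anl}$, where the $x_i$ are the weights belonging to $n$. By Eq.~\eqref{eq:newton},
\begin{equation}
\sum_pK_m[f_p]=\sum_a\rho_a(\chi)\sum_lK_m[h_{aml}],
\label{eq:diag}
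\end{equation}
which is within $\eta/2$ of $\chi_m$. We take the weights so small that $\|\xi_m\|\,\|f_p\|_1^m\le\eta/8$ for all $p$, $m$ and $\chi$, and set
\begin{equation}
h_\chi(s)=\sum_pf_p(s-2^p\tau_*).
\end{equation}
Now expand $K_m[h_\chi]$ into terms labelled by $(p_1,\dots,p_m)$. The terms with all labels equal give Eq.~\eqref{eq:diag}, since $\xi_m$ is stationary. Each remaining term is bounded by $\eta/8$. It is a bounded multiple of a fixed function vanishing at infinity, translated to the point $\tau_*(2^{p_1},\dots,2^{p_m})$ of $\mathcal D_m$. These points are all distinct, because a non-zero difference $2^p-2^{p'}$ determines both $p$ and $p'$. As $\tau_*$ grows the terms move apart, so their sum is eventually smaller than $\eta/4$ everywhere, for all $\chi\in\mathcal K$. The total error is then at most $3\eta/4$.

Finally, $h_\chi$ is a combination of finitely many fixed functions, with coefficients continuous in $\chi$. Sums of the exponentials $e^{-ms}$, $m\ge1$, are dense in $L^1(0,\infty)$, by the Weierstrass theorem in the variable $e^{-s}$. Replacing each fixed function by a sufficiently close sum of exponentials gives Eq.~\eqref{eq:synth}.

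\subsection{Dependence on the emitter detuning}
\label{sec:q}

The gain $v=2i/j$ is increased by reducing $j$, which also changes $q=1+2ij$. We therefore apply the previous construction at $q=1$. By the polynomial form in property (i), $\xi_n$ converges uniformly to its value at $q=1$ as $j\to0$. The norms $\|h_\chi\|_1$ are bounded on $\mathcal K$, and the error in Eq.~\eqref{eq:synth} attains its maximum there. Hence Eq.~\eqref{eq:synth} continues to hold, with the same $h_\chi$, for all sufficiently small $j$.

\subsection{Realisation by lossless rings}
\label{sec:rings}

A lossless ring of frequency $\omega_r$ and linewidth $\kappa_r$ has
\begin{equation}
F(\nu)=\frac{\nu-\bar z}{\nu-z},\qquad h(s)=\delta(s)-\kappa_re^{-izs},\qquad z=\omega_r-\frac{i\kappa_r}{2},
\label{eq:ring}
\end{equation}
so that $\|h\|_1=3$. We approximate a weak filter by a product of such factors. The idea follows Carath\'eodory's approximation of bounded analytic functions by finite Blaschke products \cite{Garnett}, but here we need convergence of the multi-photon amplitudes on the real time axis.

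Let $F_0=P/Q$, where $Q=\prod_{m=1}^N(m-i\nu)$, $\deg P<N$, and $|F_0|\le1/2$ on the real axis. A superscript $\#$ denotes complex conjugation of the coefficients of a polynomial. For a positive integer $\Lambda$ we put
\begin{equation}
b(\nu)=1-\frac{i\nu}{1+i},\qquad R=Q\,b^\Lambda+P^\#(b^\#)^\Lambda,\qquad F=\frac{R^\#}{R}.
\label{eq:R}
\end{equation}
The zeros of $Q$ and $b$ lie in the lower half-plane. By the maximum principle, $|P^\#/Q|\le1/2$ and $|b^\#/b|\le1$ in the closed upper half-plane, so $R$ has no zeros there. Its degree is exactly $N+\Lambda$. Up to an irrelevant constant phase, $F$ is thus the transfer function of $N+\Lambda$ rings whose complex frequencies $z$ are the roots of $R$. At the laser frequency,
\begin{equation}
F(0)=\frac{1+F_0(0)}{1+\overline{F_0(0)}},
\label{eq:F0}
\end{equation}
independently of $\Lambda$. We show that
\begin{equation}
\|K_n[F]-K_n[F_0]\|\to0\quad\text{as}\quad\Lambda\to\infty,
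\label{eq:conv}
\end{equation}
uniformly over any compact set of such polynomials $P$.

On the real axis, $b^\#/b=e^{i\theta}$ with $\theta(\nu)=2\arctan(\nu-1)+\pi/2$. With $\Theta=(Q^\#/Q)e^{i\Lambda\theta}$,
\begin{equation}
F=\frac{F_0+\Theta}{1+\bar F_0\Theta}=F_0+(1-|F_0|^2)\sum_{p\ge1}(-\bar F_0)^{p-1}\Theta^p .
\label{eq:series}
\end{equation}
By property (iii), we may write
\begin{equation}
K_n[F](\tau)=\frac{1}{(2\pi)^{n-1}}\int\tilde\xi_n(\nu)\prod_{i=1}^nF(\nu_i)\,e^{-i\nu\cdot\tau}\,d\nu_1\cdots d\nu_{n-1},
\end{equation}
where $\nu_n=-\sum_{i<n}\nu_i$. Inserting Eq.~\eqref{eq:series} gives $K_n[F_0]$ plus a sum, over non-zero vectors $\mathbf p$ of non-negative integers, of the integrals
\begin{equation}
\int\tilde\xi_n(\nu)\,a_{\mathbf p}(\nu)\,e^{i\Lambda\Phi_{\mathbf p}(\nu)-i\nu\cdot\tau}\,d\nu,\qquad\Phi_{\mathbf p}=\sum_ip_i\theta(\nu_i).
\label{eq:osc}
\end{equation}
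The functions $a_{\mathbf p}$ are independent of $\Lambda$ and obey $|a_{\mathbf p}|\le\prod_i2^{1-p_i}$. The sum converges uniformly, so it is enough to treat one term.

The phase $\Phi_{\mathbf p}$ is not constant on the hyperplane. If it were, $p_i\theta'(\nu_i)$ would be independent of $i$, and since $\theta'>0$ all the $p_i$ would be non-zero. For $n\ge3$, $\nu_1$ and $\nu_2$ vary independently, so $\theta'$ would be constant, which is false. For $n=2$ we would have $p_1\theta'(\nu)=p_2\theta'(-\nu)$. Then $\nu=0$ gives $p_1=p_2$, which contradicts $\theta'(1)\ne\theta'(-1)$.

Being bounded and non-constant, $\Phi_{\mathbf p}$ is not affine. Some second directional derivative is therefore a non-zero analytic function, and vanishes only on a closed set of measure zero. Van der Corput's lemma \cite{Stein} states that, if $|\varphi''|\ge\lambda$ on an interval, then $|\int fe^{i\varphi}|\le C\lambda^{-1/2}(\|f\|_\infty+\|f'\|_1)$ there. Apply it along the chosen direction, with $\tilde\xi_na_{\mathbf p}$ replaced by a smooth function supported in a ball whose closure avoids the zero set. The integral \eqref{eq:osc} is then $O(\Lambda^{-1/2})$. The bound is independent of $\tau$, because $\nu\cdot\tau$ has no second derivative. Finite sums of such smooth functions are dense in $L^1$, and the integral is bounded by the $L^1$ norm. It therefore tends to zero uniformly in $\tau$ for every integrable amplitude, and uniformly on compact subsets of $L^1$. This proves Eq.~\eqref{eq:conv}.

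\subsection{Choice of the device parameters}
\label{sec:choice}

Given a compact set $\mathcal K\subset\mathcal C$ and $\eta>0$, we choose the parameters in the following order.

(1) Choose $h_\chi$ as in Secs.~\ref{sec:synth} and \ref{sec:q}, with error below $\eta/4$ for all small $j$. Let $F_0$ be the transfer function of $h_\chi/v$. It has the form $P/Q$, and $v^nK_n[F_0]=K_n[h_\chi]$.

(2) Fix $j$ so small that $|F_0|\le1/2$ and $|F(0)^{-n}-1|\,\|K_n[h_\chi]\|<\eta/4$. This is possible because $F_0=O(j)$, so that $F(0)=1+O(j)$ by Eq.~\eqref{eq:F0}.

(3) Fix $\Lambda$ so large that $|v|^n\|K_n[F]-K_n[F_0]\|<\eta/4$, using Eq.~\eqref{eq:conv}.

(4) The impulse response of the chain has norm at most $3^{N+\Lambda}$, and $|F(0)|=1$. Fix $\epsilon$ so small that the error in Eq.~\eqref{eq:gain} remains below $\eta/4$ after passing through the chain.

Each choice can be made simultaneously for all $\chi\in\mathcal K$ and $2\le n\le M$. The connected amplitudes $\chi^{\rm dev}$ of the complete device then satisfy
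\begin{equation}
\|\chi^{\rm dev}-\chi\|<\eta\qquad\text{for all }\chi\in\mathcal K .
\label{eq:dev}
\end{equation}
The Fano stage and the number of rings are the same for all $\chi$. The leading coefficient of $R$ is independent of $\chi$, so its roots, taken as an unordered set, depend continuously on $\chi$. By Eq.~\eqref{eq:ring}, so does $\chi^{\rm dev}$. The device is a cascade of damped stages, so Sec.~\ref{sec:weak} applies to it. Together with Sec.~\ref{sec:conn}, this proves Eq.~\eqref{eq:universal}.

\subsection{Exact values at prescribed delays}

Take a finite set of time configurations which includes zero delay at each order, and add all their sub-configurations of two or more times. Label the result by $\tau^{(a)}$, identifying configurations related by a permutation or a common shift. By Eq.~\eqref{eq:partition}, it is enough to match the connected amplitudes at these points.

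Choose functions $e_a\in\mathcal C$, each non-zero only at the order of $\tau^{(a)}$, with disjoint supports, $0\le e_a\le1$ and $e_a(\tau^{(b)})=\delta_{ab}$. For $\chi\in\mathcal K$ and complex $y_a$ with $|y_a|\le\eta$, let $\chi_y=\chi+\sum_ay_ae_a$. These functions form a compact set, to which we apply Sec.~\ref{sec:choice}. By Eq.~\eqref{eq:dev}, the continuous map
\begin{equation}
y_a\mapsto\chi_y(\tau^{(a)})-\chi_y^{\rm dev}(\tau^{(a)})
\end{equation}
sends the polydisc $|y_a|\le\eta$ into itself. By Brouwer's theorem it has a fixed point. Since $\chi_y(\tau^{(a)})=\chi(\tau^{(a)})+y_a$, at that point
\begin{equation}
\chi_y^{\rm dev}(\tau^{(a)})=\chi(\tau^{(a)})\quad\text{for all }a,\qquad\|\chi_y^{\rm dev}-\chi\|<2\eta .
\end{equation}
As $\eta$ is arbitrary, this completes the proof of the main result.

For the statement about zero-delay tuning, let $e_n$ be the function belonging to zero delay at order $n$. Given values $g^{(n)}(0)\in[0,B]$, compute $\chi_n(0)$ from $\psi_n(0)=\sqrt{g^{(n)}(0)}$, and take $\chi=\sum_n\chi_n(0)e_n$. These elements form a compact subset of $\mathcal C$, so one Fano stage and one fixed number of rings reach the whole of $[0,B]^{M-1}$.

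\end{document}
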